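\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Local Weyl modules for hyper map algebras]{On the dependence on the
characteristic of local Weyl modules for hyper map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character of a local Weyl module supported at a smooth point of a curve does
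not depend on the ground field. We study the converse. For every simple Lie
algebra and every point of an affine scheme of finite type, we compute the weight
spaces immediately below the highest one. In characteristic $p$ they record the
Hilbert--Kunz function of the point. We deduce that, at a point of positive depth,
the characters can agree with their characteristic zero counterparts only if the
point is a union of coordinate axes. In particular, field independence fails for
hyper multicurrent algebras in every type and for every prime. The condition is
shown to be sufficient for $\mathfrak{sl}_2$ and, in the case of two axes, for the
multiples of the first fundamental weight of $\mathfrak{sl}_N$. In both cases we
obtain an explicit graded character formula.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a finite-dimensional complex simple Lie algebra, $A$ a finitely
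generated commutative algebra, and $\m$ a maximal ideal of $A$. To each dominant
weight one attaches a universal finite-dimensional highest-weight module for
$\g\otimes A$ supported at $\m$, called a local Weyl module. These modules were
defined by Chari and Pressley \cite{CP} for loop algebras and by Feigin and Loktev
\cite{FL} for coordinate rings of affine varieties (see also \cite{CFK}). At a
smooth point of a curve their characters are known, thanks to their relation with
Demazure modules \cite{CL,FoL,Naoi}. Elsewhere, most of the explicit results
concern $\mathfrak{sl}_N$ and multiples of the first fundamental weight. Smooth
surfaces were treated in \cite{FL} and the double point of a curve in \cite{Kuw}.

In positive characteristic, enveloping algebras are replaced by hyperalgebras.
Jakeli\'c and Moura \cite{JM} defined local Weyl modules for hyper loop algebras
and conjectured that they are reductions modulo $p$ of those in characteristic
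zero. This was proved by Bianchi, Macedo, and Moura \cite{BMM}, with
$p\ne2,3$ in type $G_2$. Thus, at a smooth point of a curve, local Weyl modules
share a basic property of the Weyl modules of algebraic groups: their characters
are the same over all fields. Bianchi and Chamberlin \cite{BC1,BC2} subsequently
developed the theory of Weyl modules for hyper multicurrent, multiloop, and map
algebras. One is led to ask at which points the theorem of \cite{BMM} remains true.

Our purpose is to show that there are very few such points. We first identify the
weight space of weight $\lambda-\alpha_i$ with the quotient of $A$ by the ideal
generated by the $\lambda(h_i)$-th powers of the elements of $\m$. Its dimension is
a value of the Hilbert--Samuel function in characteristic zero, and a value of the
Hilbert--Kunz function \cite{Kunz,Mon} when $\lambda(h_i)$ is a power of $p$.
Comparing the two functions, we prove that agreement of the characters, for a
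single Lie algebra and a single prime, forces a point of positive depth to be
analytically a union of coordinate axes. We then compute the graded characters at
such points over an arbitrary field in two cases: for $\mathfrak{sl}_2$ with any
number of axes, and for multiples of the first fundamental weight of
$\mathfrak{sl}_N$ with two axes.

For points of positive depth, this answers the question completely for
$\mathfrak{sl}_2$. It also answers it at all such Gorenstein points for the above
family of $\mathfrak{sl}_N$-modules. It falls short of a full classification: for
the remaining highest weights, we do not know whether the characters at a union
of two or more axes depend on the field.

Several of the tools are classical. The realization by symmetric tensors is due to
Feigin and Loktev in characteristic zero, and we extend it to all fields. For two
axes in characteristic zero, the $\mathfrak{sl}_N$-module structure was found by
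Kuwabara \cite{Kuw}. Our argument for two axes is independent of his. It combines
the straightening of descent monomials of Garsia and Stanton \cite{GS} with a
smoothing of the singularity.

The main result (Theorem \ref{t:main}) and the comparison with characteristic zero
(Corollary \ref{c:main}) are stated in Section \ref{s:main}. Section
\ref{s:lemmas} contains the commutative algebra. In Section \ref{s:modules} we
realize local Weyl modules as duals of induced modules. The proofs are completed
in Section \ref{s:proof}.

\section{The main results}\label{s:main}

\subsection{Finite type data}

Let $\alpha_i$ and $\omega_i$, $i\in I$, be the simple roots and the fundamental
weights of $\g$. Denote by $\Phi^+$ the set of positive roots, by $Q^+$ the monoid
it generates, and by $P^+$ the set of dominant weights. Fix a Chevalley basis
$x_\alpha^\pm,h_i$, and write $h_\alpha=[x_\alpha^+,x_\alpha^-]$ and
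$x_i^\pm=x_{\alpha_i}^\pm$.

Throughout, $\F$ is an algebraically closed field and $G$ is the simply connected
group over $\F$ of the same type as $\g$. We have a maximal torus $T$, opposite
maximal unipotent subgroups $U^\pm$, and the Borel subgroup $B=TU^+$. The Weyl
module of $G$ of highest weight $\lambda$ is denoted by $\Delta(\lambda)$. Our
reference for algebraic groups and their hyperalgebras, or algebras of
distributions, is \cite{Jan}.

\subsection{Points and hyper map algebras}

By a point we mean a pair $(A,\m)$, where $A$ is a finitely generated commutative
$\F$-algebra and $\m$ is a maximal ideal. The image of $a\in A$ in $A/\m=\F$ is
denoted by $\bar a$. We say that the point has positive depth, or is Gorenstein,
if the local ring $A_\m$ has this property. For instance, every nonisolated point
of a reduced scheme has positive depth. The point is called an ordinary $d$-fold
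point, $d\ge1$, if the completion of $A_\m$ is isomorphic to that of
\[
A(d)=\F[t_1,\dots,t_d]/(t_jt_k: j\ne k)
\]
at the origin. The cases $d=1$ and $d=2$ are the smooth points and the nodes of
curves. For $n\ge1$, set
\[
J_n=(f^n: f\in\m)\subseteq A.
\]
If $\F$ has characteristic $p>0$ and $q$ is a power of $p$, then $J_q$ is the
Frobenius power $\m^{[q]}$.

Let $R$ be a finite-dimensional local commutative $\F$-algebra. Then $G(R)$ is a
connected algebraic group over $\F$, and its hyperalgebra $\Dist(G(R))$ is the
hyper map algebra of $R$. We regard a weight $\lambda$ as a character of $B(R)$
through the maps $B(R)\to B\to T$.

\subsection{Local Weyl modules}

Given $\lambda\in P^+$, let $W_R(\lambda)$ be the $\Dist(G(R))$-module generated
by a vector $v$ with defining relations
\begin{equation}\label{e:rel}
uv=u(\lambda)v,\qquad (x_\alpha^-)^{(k)}v=0\qquad\text{for all}\quad
u\in\Dist(B(R)),\ \alpha\in\Phi^+,\ k>\lambda(h_\alpha).
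\end{equation}
We shall see in Section \ref{s:modules} that $W_R(\lambda)$ is finite-dimensional
and that, for any point $(A,\m)$, the modules $W_{A/\m^r}(\lambda)$ stabilize as
$r$ grows. Their stable value is the local Weyl module $W_A(\lambda)$. It depends
only on the completion of $A_\m$. If $A$ is graded and $\m$ is homogeneous, then
$W_A(\lambda)$ is graded, with $v$ in degree zero. In particular,
$W_{A(d)}(\lambda)$ is $\Z^d$-graded, and we record this grading by variables
$q_1,\dots,q_d$.

\begin{rem}
If $A$ is a polynomial ring and $\m$ is the origin, the hyperalgebra of
\cite{BMM,BC1} agrees with $\Dist(G(A/\m^r))$ in degrees less than $r$, and
\eqref{e:rel} are the relations which define the graded local Weyl modules in
those papers. For $\F=\C$ we recover the modules of \cite{FL}.
\end{rem}

We write $\ell(\mu)$ for the number of parts of a partition $\mu$ and $\mu_1$ for
its largest part, both being zero for the empty partition. The descent set of a
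word $w=w_1\cdots w_n$ is $\Des(w)=\{s:w_s>w_{s+1}\}$. The weights of the natural
representation of $\mathfrak{sl}_N$ are denoted by
$\epsilon_1,\dots,\epsilon_N$.

\begin{thm}\label{t:main}
Let $(A,\m)$ be a point.
\begin{enumerate}[(a)]
\item\label{t:layer} Let $\lambda\in P^+$ and $i\in I$, and suppose
$n=\lambda(h_i)\ge1$. The map $a\mapsto(x_i^-\otimes a)v$ induces an isomorphism
\[
A/J_n\cong W_A(\lambda)_{\lambda-\alpha_i}.
\]
In characteristic zero, $J_n=\m^n$. In characteristic $p>0$, if $n=\sum_e n_ep^e$
with $0\le n_e<p$, then $J_n=\prod_e(\m^{[p^e]})^{n_e}$.

\item\label{t:nec} Suppose that $\F$ has characteristic $p>0$ and that the point
has positive depth. If, for some $i\in I$,
\[
\dim W_A(q\omega_i)_{q\omega_i-\alpha_i}=\dim A/\m^q
\]
for infinitely many powers $q$ of $p$, then $(A,\m)$ is an ordinary $d$-fold point
for some $d$.

\item\label{t:axes} Let $\g=\mathfrak{sl}_2$ and $0\le k\le n$. Over any $\F$, the
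graded dimension of $W_{A(d)}(n\omega_1)_{(n-2k)\omega_1}$ is
\[
\sum q_1^{|\mu^1|}\cdots q_d^{|\mu^d|},
\]
summed over the $d$-tuples of partitions $(\mu^1,\dots,\mu^d)$ such that
$\sum_j\ell(\mu^j)\le k$ and $\sum_j\mu^j_1\le n-k$.

\item\label{t:node} Let $\g=\mathfrak{sl}_N$. Over any $\F$, the graded character
of $W_{A(2)}(n\omega_1)$ is
\[
\sum_{w\in\{1,\dots,N\}^n}e^{\epsilon_{w_1}+\dots+\epsilon_{w_n}}
\sum_{j=0}^{r}q_1^{\,s_1+\dots+s_j}\,q_2^{\,(n-s_{j+1})+\dots+(n-s_r)},
\]
where $\Des(w)=\{s_1<\dots<s_r\}$.
\end{enumerate}
\end{thm}

In order to compare different fields, let $\mathcal A$ be a finitely generated
commutative ring equipped with a ring homomorphism $\mathcal A\to\Z$. Extending
scalars, we get a point $(A_\F,\m_\F)$ over every $\F$.

\begin{cor}\label{c:main}
Suppose that $\F$ has positive characteristic and that $(A_\F,\m_\F)$ has positive
depth. Consider the equality
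\begin{equation}\label{e:eq}
\ch W_{A_\F}(\lambda)=\ch W_{A_\C}(\lambda).
\end{equation}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item There exist $\g$ and $i\in I$ such that \eqref{e:eq} holds for all multiples
of $\omega_i$.
\item Equality \eqref{e:eq} holds for $\g=\mathfrak{sl}_2$ and all
$\lambda\in P^+$.
\item There exists $d$ such that $(A_\F,\m_\F)$ and $(A_\C,\m_\C)$ are both
ordinary $d$-fold points.
\end{enumerate}
If moreover $(A_\F,\m_\F)$ is Gorenstein and $\g=\mathfrak{sl}_N$, then
\eqref{e:eq} holds for all multiples of $\omega_1$ if and only if the two points
are both smooth points of curves or both nodes.
\end{cor}

\begin{rem}
Let $A$ be the polynomial ring in $d\ge2$ variables and $q>1$ a power of $p$. The
multiplicity of $q\omega_i-\alpha_i$ in $W_A(q\omega_i)$ is $q^d$ in
characteristic $p$ and $\binom{q+d-1}{d}<q^d$ in characteristic zero. Hence the
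multivariable analogue of the theorem of \cite{BMM} is false for every $\g$ and
every $p$. The smallest instance is $\g=\mathfrak{sl}_2$ with $d=p=q=2$, where the
module has dimension $6$ instead of $5$.

For $d=2$, the multiplicity of $n\omega_i-\alpha_i$ in $W_A(n\omega_i)$ is a
nondecreasing function of $n$. It equals $n(n+1)/2$ for $n=p^e-1$ and $n^2$ for
$n=p^e$. Therefore, in contrast with characteristic zero, it is not eventually
polynomial, nor even quasi-polynomial, in the highest weight.
\end{rem}

\begin{rem}
Summing Theorem \ref{t:main}\eqref{t:axes} over $k$ gives, for
$\g=\mathfrak{sl}_2$,
\[
\sum_{n\ge0}\dim W_{A(d)}(n\omega_1)\,z^n=\frac{(1-z)^{2d-2}}{(1-2z)^d}.
\]
For $d=1$ this is the dimension $2^n$ found in \cite{CP}.
\end{rem}

\section{Further notation and technical lemmas}\label{s:lemmas}

\subsection{Symmetric tensors}

For a vector space $E$, let $\Gamma^n(E)=(E^{\otimes n})^{S_n}$. Since $\F$ is
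infinite, $\Gamma^n(E)$ is spanned by the tensors $a^{\otimes n}$, even if $a$ is
required to lie outside a given hyperplane. Linear maps out of $\Gamma^n(E)$
correspond to homogeneous polynomial maps of degree $n$ out of $E$.

If $(A,\m)$ is a point, then $\Gamma^n(A)$ is an algebra. Let $\Gamma^n(A)_+$ be
the kernel of the homomorphism $\Gamma^n(A)\to\F$ given by
$a^{\otimes n}\mapsto\bar a^n$. For $k_1+\dots+k_N=n$, the algebra
$\Gamma^{k_1}(A)\otimes\dots\otimes\Gamma^{k_N}(A)$ contains $\Gamma^n(A)$. We
denote by
\[
C_A(k_1,\dots,k_N)
\]
its quotient by the ideal generated by $\Gamma^n(A)_+$.

\begin{lem}\label{l:C1}
For $n\ge1$, the map $a\mapsto 1\otimes a$ induces an isomorphism
$A/J_n\cong C_A(n-1,1)$.
\end{lem}

\begin{proof}
Let $f\in\m$, and let $e_s(f)\in\Gamma^{n-1}(A)$ be the $s$-th elementary symmetric
polynomial in the $n-1$ copies of $f$. In $C_A(n-1,1)[u]$ we have
\[
\Big(\sum_{s=0}^{n-1}(e_s(f)\otimes 1)u^s\Big)\big(1+(1\otimes f)u\big)=1.
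\]
Hence $e_s(f)\otimes1=1\otimes(-f)^s$ for $s<n$, and $1\otimes f^n=0$. The
elements $e_s(f)$ span $\Gamma^{n-1}(A)$, because
$(c+f)^{\otimes(n-1)}=\sum_sc^{n-1-s}e_s(f)$ for $c\in\F$. So the map is well
defined and surjective.

To construct a left inverse, define $D:A\to A/J_n$ by
\[
D(c+f)=\sum_{s=0}^{n-1}c^{n-1-s}(-f)^s\qquad(c\in\F,\ f\in\m).
\]
This is a homogeneous polynomial map of degree $n-1$, and $aD(a)=\bar a^n$ in
$A/J_n$. If $\bar a\ne0$, then $D(a)=\bar a^na^{-1}$, so $D$ is multiplicative on
such elements. Therefore $a^{\otimes(n-1)}\otimes b\mapsto D(a)b$ defines an
algebra homomorphism $\Gamma^{n-1}(A)\otimes A\to A/J_n$. It sends $a^{\otimes n}$
to $\bar a^n$, and hence factors through $C_A(n-1,1)$.
\end{proof}

\begin{lem}\label{l:J}
The ideal $J_n$ is given by the formulas in Theorem \ref{t:main}\eqref{t:layer}.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_d$ generate $\m$. Expanding $(\sum_jc_jf_j)^n$ and varying the
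scalars $c_j$, we see that $J_n$ contains every monomial $f^\beta$ with
$|\beta|=n$ whose multinomial coefficient $\binom n\beta$ is nonzero in $\F$. In
characteristic zero these monomials generate $\m^n$, which contains $J_n$.

In characteristic $p$, Lucas' theorem shows that the coefficient is nonzero
whenever $\beta=\sum_ep^e\beta_e$ with $|\beta_e|=n_e$. The corresponding monomials
generate $\prod_e(\m^{[p^e]})^{n_e}$. This ideal contains $J_n$, since
$f^n=\prod_e(f^{p^e})^{n_e}$.
\end{proof}

\subsection{Ordinary multiple points}

In this subsection we write $\mathcal O=A_\m$, keep denoting its maximal ideal by
$\m$, and set $d=\dim\m/\m^2$. Suppose that $x\in\m$ is a nonzerodivisor such that
$\m^2=x\m$. Then
\[
S=x^{-1}\m
\]
is a subring of the total ring of fractions. It contains $\mathcal O$ and is finite
over it, and we have
\begin{equation}\label{e:S}
\mathcal O=\F+xS\qquad\text{and}\qquad \m^n=x^nS\quad\text{for all}\quad n\ge1.
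\end{equation}
Multiplication by $x$ identifies the algebra $S/xS$ with the space $\m/\m^2$,
equipped with the product $*$ determined by
\begin{equation}\label{e:star}
x\,(a*b)=ab\quad\text{in}\quad\m^2/\m^3.
\end{equation}

\begin{lem}\label{l:ord}
The point $(A,\m)$ is an ordinary $d$-fold point if and only if there exists $x$ as
above such that $S/xS$ is reduced.
\end{lem}

\begin{proof}
If $S/xS$ is reduced, it is isomorphic to $\F^d$. The $x$-adic completion $\hat S$
is then a product of $d$ complete local rings, each with maximal ideal generated
by the nonzerodivisor $x$. Thus $\hat S\cong\prod_{j=1}^d\F[[t_j]]$ with
$x=(t_1,\dots,t_d)$. By \eqref{e:S}, the completion of $\mathcal O$ is
$\F+x\hat S$, which is the completion of $A(d)$. For the converse, take any
$x\equiv t_1+\dots+t_d$ modulo $\m^2$.
\end{proof}

\begin{prop}\label{p:frob}
Suppose that $\F$ has characteristic $p>0$, that the point has positive depth, and
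that $\m^{[q]}=\m^q$ for infinitely many powers $q$ of $p$. Then $(A,\m)$ is an
ordinary $d$-fold point.
\end{prop}

\begin{proof}
The ideal $\m^{[q]}$ of $\mathcal O$ is generated by $d$ elements. Hence the
Hilbert function $n\mapsto\dim\m^n/\m^{n+1}$ takes infinitely often a value at most
$d$. Being eventually polynomial, it is eventually equal to a constant $e\le d$.
As the depth is positive, $\mathcal O$ is Cohen--Macaulay of dimension one.

Since $\F$ is infinite, there exists $x\in\m$ with $\m^{n+1}=x\m^n$ for large $n$,
and $x$ is a nonzerodivisor. Because $\mathcal O/\m^n$ has finite length, the
number $\dim\m^n/x\m^n$ does not depend on $n$, so it equals $e$. Taking $n=1$
gives
\[
e=d+\dim\m^2/x\m.
\]
It follows that $\m^2=x\m$.

By \eqref{e:S}, the equality $\m^{[q]}=\m^q$ now says that $S$ is generated as an
$\mathcal O$-module by its $q$-th powers. Thus the finite-dimensional algebra
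$S/xS$ is spanned over $\F$ by its $q$-th powers, for arbitrarily large $q$. For
large $q$ these powers lie in the span of the idempotents. Hence $S/xS$ is reduced,
and Lemma \ref{l:ord} applies.
\end{proof}

\section{Finite-dimensional modules}\label{s:modules}

In this section, $R$ is a finite-dimensional local commutative $\F$-algebra.

\subsection{Induced modules}

Given $\lambda\in P^+$, consider the rational $G(R)$-module
\[
H_R(\lambda)=\{f\in\F[G(R)]: f(gb)=\lambda(b)f(g)\text{ for all }g\in G(R),\
b\in B(R)\}.
\]
The set $U^-(R)B(R)$ is dense in $G(R)$, so restriction embeds $H_R(\lambda)$ in
$\F[U^-(R)]$. Consequently the weights of $H_R(\lambda)$ lie in $-\lambda+Q^+$ and
have finite multiplicities, that of $-\lambda$ being at most one. The set of
weights is invariant under the Weyl group. Therefore $H_R(\lambda)$ is
finite-dimensional, and
\begin{equation}\label{e:H0}
H_R(0)=\F.
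\end{equation}

\begin{prop}\label{p:dual}
We have $W_R(\lambda)\cong H_R(\lambda)^*$. In particular, $W_R(\lambda)$ is a
finite-dimensional rational $G(R)$-module. Every finite-dimensional rational
$G(R)$-module generated by a $B(R)$-eigenvector with character $\lambda$ is a
quotient of it.
\end{prop}

\begin{proof}
In a finite-dimensional rational module, an eigenvector as in the last statement
satisfies \eqref{e:rel}. Since $G(R)$ is connected, it generates the same submodule
over $G(R)$ and over $\Dist(G(R))$. This proves the last statement. It applies to
$H_R(\lambda)^*$, which is generated by evaluation at the identity. Writing
$W=W_R(\lambda)$, it remains to show that $\dim W\le\dim H_R(\lambda)$.

Let $K$ be the kernel of $G(R)\to G$, so that $G(R)=G\ltimes K$. The module
$\Dist(G)v$ is a quotient of $\Delta(\lambda)$, by the usual presentation of the
latter (see \cite[Section 3.1]{BMM}). The action map
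$\Dist(K)\otimes\Dist(G)v\to W$ is a surjective homomorphism of
$\Dist(G)$-modules, where $G$ acts on $\Dist(K)$ by conjugation. Hence $W$ is a
rational $G$-module. Since $W=\Dist(U^-(R))v$, its weights lie in $\lambda-Q^+$
and have finite multiplicities. Weyl group invariance then shows that $W$ is
finite-dimensional.

Let $Y=K/(K\cap B(R))$, which is isomorphic to the affine space $K\cap U^-(R)$. The
group $B$ acts on $Y$ by conjugation, and the decomposition $G(R)=G\ltimes K$ gives
\[
H_R(\lambda)\cong\operatorname{Ind}_B^G\big(\F[Y]\otimes\F_{-\lambda}\big).
\]
For $\varphi\in W^*$, the functional $u\mapsto\varphi(uv)$ on $\Dist(K)$ factors
through the space of distributions on $Y$ at the base point. It is supported on
finitely many weight spaces. The weight spaces of $\F[Y]$ are finite-dimensional
and dual to those of the space of distributions, so the functional is given by an
element $f_\varphi\in\F[Y]$.

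The map $\varphi\mapsto f_\varphi$ is a homomorphism of $B$-modules
$W^*\to\F[Y]\otimes\F_{-\lambda}$. By Frobenius reciprocity it induces a
homomorphism of $G$-modules $W^*\to H_R(\lambda)$. An element of the kernel
vanishes on $g\Dist(K)v$ for all $g\in G$. These subspaces span $W$, so the kernel
is zero.
\end{proof}

\subsection{Multiples of the first fundamental weight}

The following was proved in characteristic zero in \cite{FL}.

\begin{prop}\label{p:FL}
Let $G=SL_N$ with $N\ge2$, let $V=\F^N$, and let $(A,\m)$ be a point. For all
sufficiently large $r$,
\[
W_{A/\m^r}(n\omega_1)\cong
\Gamma^n(V\otimes A)\big/\Gamma^n(A)_+\Gamma^n(V\otimes A).
\]
In particular, for $k_1+\dots+k_N=n$, the weight space of weight
$k_1\epsilon_1+\dots+k_N\epsilon_N$ is isomorphic to $C_A(k_1,\dots,k_N)$. The
isomorphisms respect gradings when $A$ is graded.
\end{prop}

\begin{proof}
Consider first $R=A/\m^r$. Let $X\subseteq R^N$ be the open set of vectors having
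an invertible coordinate. The map $SL_N(R)\to X$ which takes the first column has
local sections. Its fibers are the cosets of $SL_{N-1}(R)\ltimes R^{N-1}$.

Every $f\in H_R(n\omega_1)$ is right invariant under this subgroup. Indeed, the
second factor lies in $U^+(R)$. As for the first one, the function
$l\mapsto f(gl)$ on $SL_{N-1}(R)$ is constant by \eqref{e:H0}. Thus $f$ descends
to $X$. The complement of $X$ has codimension $N\ge2$, so $f$ extends to a
polynomial on the $\F$-vector space $R^N=V\otimes R$. This identifies
$H_R(n\omega_1)$ with the space of polynomials on $V\otimes R$ such that
\[
f(ay)=\bar a^nf(y)\qquad\text{for all}\quad a\in R^\times,\ y\in V\otimes R.
\]
Such polynomials are homogeneous of degree $n$, so they are linear forms on
$\Gamma^n(V\otimes R)$. The displayed condition says that they vanish on
$\Gamma^n(R)_+\Gamma^n(V\otimes R)$. Proposition \ref{p:dual} gives the asserted
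isomorphism with $R$ in place of $A$.

To pass to $A$, set $E=(V\otimes A)^{\otimes n}$ and
$\mathfrak n=\Gamma^n(A)_+$. By Noether's theorem, $\Gamma^n(A)$ is Noetherian and
$E$ is a finite module over it. The maximal ideal $\mathfrak M$ of $A^{\otimes n}$
corresponding to $(\m,\dots,\m)$ is the only prime above $\mathfrak n$. Hence
$\mathfrak M^c\subseteq\mathfrak nA^{\otimes n}$ for some $c$. The kernel of the
surjection $E^{S_n}\to\Gamma^n(V\otimes R)$ lies in
$E^{S_n}\cap\mathfrak M^rE$. By the Artin--Rees lemma, it lies in
$\mathfrak nE^{S_n}$ for large $r$. Since $\mathfrak n$ maps onto $\Gamma^n(R)_+$,
the quotients for $A$ and for $R$ coincide.
\end{proof}

\begin{cor}
For any $G$, any point $(A,\m)$, and any $\lambda\in P^+$, the modules
$W_{A/\m^r}(\lambda)$ stabilize.
\end{cor}

\begin{proof}
Choose $r$ such that Proposition \ref{p:FL} applies, from $r$ onwards, to $N=2$ and
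$n=\lambda(h_\alpha)$ for all $\alpha\in\Phi^+$. Let $s\ge r$. Applying the
universal property to the rank one subgroup attached to $\alpha$, we see that
$v\in W_{A/\m^s}(\lambda)$ is fixed by the root elements for $-\alpha$ with
parameter in $\m^r/\m^s$. These elements, together with the kernel of
$B(A/\m^s)\to B(A/\m^r)$, generate the kernel of $G(A/\m^s)\to G(A/\m^r)$. This
normal subgroup fixes the generator $v$, so it acts trivially. Hence the natural
surjection $W_{A/\m^s}(\lambda)\to W_{A/\m^r}(\lambda)$ is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The weight spaces below the highest one}

We prove parts \eqref{t:layer} and \eqref{t:nec}. Let $R=A/\m^r$ with $r$ large.
Since $W_R(\lambda)=\Dist(U^-(R))v$, the weight space of weight $\lambda-\alpha_i$
consists of the vectors $(x_i^-\otimes a)v$. They lie in the submodule generated by
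$v$ over the copy of $SL_2(R)$ attached to $\alpha_i$. By Proposition \ref{p:FL}
and Lemma \ref{l:C1}, they vanish for $a\in J_n$.

For the converse, let $v_i$ be a highest-weight vector of $\Delta(\omega_i)$ and
consider the $G(R)$-module
\[
M=\Gamma^n(\Delta(\omega_i)\otimes R)\big/
\Gamma^n(R)_+\Gamma^n(\Delta(\omega_i)\otimes R).
\]
Let $u$ be the class of $(v_i\otimes1)^{\otimes n}$. An element of $B(R)$
multiplies $v_i\otimes1$ by a unit $a\in R$, and hence multiplies $u$ by
$\bar a^n$. So $u$ is a $B(R)$-eigenvector with character $n\omega_i$. The space
$\Delta(\omega_i)_{\omega_i-\alpha_i}$ has basis $x_i^-v_i$. Therefore
$M_{n\omega_i-\alpha_i}\cong C_R(n-1,1)$, and $(x_i^-\otimes a)u$ corresponds to
$1\otimes a$. By Lemma \ref{l:C1}, this vector vanishes only if $a\in J_n$.

Finally, let $G(R)$ act on $\Delta(\lambda-n\omega_i)$ through $G$, and let $u'$ be
a highest-weight vector. It is annihilated by $x_i^-\otimes a$ for all $a$. By
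Proposition \ref{p:dual}, there is a homomorphism
$W_R(\lambda)\to M\otimes\Delta(\lambda-n\omega_i)$ with $v\mapsto u\otimes u'$. It
sends $(x_i^-\otimes a)v$ to $((x_i^-\otimes a)u)\otimes u'$. Together with Lemma
\ref{l:J}, this proves part \eqref{t:layer}.

Since $\m^{[q]}\subseteq\m^q$, part \eqref{t:layer} shows that the equality in part
\eqref{t:nec} means $\m^{[q]}=\m^q$. Thus part \eqref{t:nec} follows from
Proposition \ref{p:frob}.

\subsection{Ordinary multiple points in rank one}\label{ss:axes}

We now prove part \eqref{t:axes}. Let $A=A(d)$, and let $\Lambda$ be the Hopf
algebra of symmetric functions over $\F$, with monomial basis $m_\mu$ and Schur
basis $s_\mu$. We use two standard facts from \cite[Chapter I]{Mac}, both valid
over $\Z$. First, for each $a$, the $m_\mu$ with $\ell(\mu)>a$ and the $s_\mu$ with
$\ell(\mu)>a$ have the same span, namely the kernel of the specialization to $a$
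variables. Second, the antipode $\sigma$ sends $s_\mu$ to $(-1)^{|\mu|}s_{\mu'}$,
where $\mu'$ is the conjugate partition.

Put $\mathcal H=\Lambda^{\otimes d}$, and let $t_{j,1},\dots,t_{j,k}$ be the copies
of $t_j$ in $A^{\otimes k}$. Define an algebra homomorphism
\[
\pi_k:\mathcal H\to\Gamma^k(A),\qquad
f_1\otimes\dots\otimes f_d\mapsto\prod_{j=1}^df_j(t_{j,1},\dots,t_{j,k}).
\]
A nonzero monomial in $A^{\otimes k}$ involves at most one of $t_1,\dots,t_d$ in
each tensor factor. Hence $\pi_k(m_{\mu^1}\otimes\dots\otimes m_{\mu^d})$ is zero if
$\sum_j\ell(\mu^j)>k$. Otherwise it is the sum of one $S_k$-orbit of monomials, and
each orbit arises exactly once. So $\pi_k$ is surjective and, by the first fact
above,
\[
\ker\pi_k=\operatorname{span}\Big\{s_{\mu^1}\otimes\dots\otimes s_{\mu^d}:
\sum_j\ell(\mu^j)>k\Big\}.
\]

The inclusion $\Gamma^n(A)\subseteq\Gamma^{n-k}(A)\otimes\Gamma^k(A)$ is induced by
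the coproduct of $\mathcal H$, and $\pi_n$ maps the augmentation ideal
$\mathcal H_+$ onto $\Gamma^n(A)_+$. As for any commutative Hopf algebra, the map
$f\otimes g\mapsto\sigma(f)g$ identifies the quotient of
$\mathcal H\otimes\mathcal H$ by the coproducts of the elements of $\mathcal H_+$
with $\mathcal H$. Therefore
\[
C_A(n-k,k)\cong\mathcal H\big/\big(\sigma(\ker\pi_{n-k})+\ker\pi_k\big).
\]
By the second fact, $\sigma(\ker\pi_{n-k})$ is spanned by the
$s_{\mu^1}\otimes\dots\otimes s_{\mu^d}$ with $\sum_j\mu^j_1>n-k$. Both ideals are
thus spanned by subsets of one basis of $\mathcal H$, and the remaining elements
give a basis of the quotient. Part \eqref{t:axes} now follows from Proposition
\ref{p:FL}.

\subsection{A spanning set at the node}\label{ss:span}

In this subsection and the next, $A=\F[x,y]/(xy)$ and $n\ge1$. Fix
$k_1+\dots+k_N=n$. Color the indices $1,\dots,n$ so that $k_c$ consecutive indices
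have color $c$, and let $H\subseteq S_n$ be the subgroup preserving the colors. By
a word we now mean a word in which each letter $c$ occurs $k_c$ times.

The surjectivity of $\pi_n$ shows that $\Gamma^n(A)$ is generated by the elementary
symmetric polynomials $e_s(x)$ and $e_s(y)$, $1\le s\le n$. Hence
\[
C:=C_A(k_1,\dots,k_N)=(A^{\otimes n})^H\big/\big(e_s(x),e_s(y):1\le s\le n\big).
\]

For $b\in\Z^n$, put
\[
z^b=\prod_{b_l>0}x_l^{b_l}\prod_{b_l<0}y_l^{-b_l}.
\]
These monomials form a basis of $A^{\otimes n}$. Let $a$ be the weakly decreasing
rearrangement of $b$, and set $D(a)=\{s:a_s>a_{s+1}\}$. List the colors of the
indices $l$ in order of decreasing $b_l$, breaking ties so that the colors weakly
increase. This produces a word $w$ with $\Des(w)\subseteq D(a)$, and the pairs
$(a,w)$ of this kind parametrize the $H$-orbits of monomials. The corresponding
orbit sums $m(a,w)$ form a basis of $(A^{\otimes n})^H$.

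Let $\xi_s=(1^s,0^{n-s})$ for $1\le s\le n$, and $\eta_s=(0^s,(-1)^{n-s})$ for
$0\le s<n$. For a word $w$ with $\Des(w)=\{s_1<\dots<s_r\}$ and for
$0\le j\le r$, define
\[
b_{w,j}=m(\xi_{s_1}+\dots+\xi_{s_j}+\eta_{s_{j+1}}+\dots+\eta_{s_r},\,w).
\]
Its degree in $x$ is $s_1+\dots+s_j$, and its degree in $y$ is
$(n-s_{j+1})+\dots+(n-s_r)$. In view of Proposition \ref{p:FL}, part
\eqref{t:node} will follow once we show that the $b_{w,j}$ form a basis of $C$.

\begin{lem}\label{l:span}
The elements $b_{w,j}$ span $C$.
\end{lem}

\begin{proof}
Let $a\in\Z^n$ be weakly decreasing. Write $a=\sum_sc_s\xi_s+\sum_sc'_s\eta_s$,
where the first sum is the positive part of $a$ and the second is the negative
part. Then $c_s,c'_s\ge0$ and
\[
D(a)=\{s:0<s<n,\ c_s+c_s'>0\}.
\]
Suppose $c_s>0$, set $a'=a-\xi_s$, and let $w$ be a word with
$\Des(w)\subseteq D(a')$. We claim that
\begin{equation}\label{e:straight}
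e_s(x)\,m(a',w)=\sum_{w'}m(a,w')+\text{lower terms}.
\end{equation}
Here a lower term is a multiple of some $m(a'',w'')$ with $a''<a$ in the dominance
order. The sum is over the words $w'$ with $\Des(w')\subseteq D(a)$ which become
$w$ when their letters are sorted within each block of equal entries of $a'$.

Indeed, each nonzero monomial on the left has the form $z^{b+1_L}$, where $b$ is a
rearrangement of $a'$ and $1_L$ is the indicator vector of a set $L$ of $s$
indices. The decreasing rearrangement of $b+1_L$ is dominated by $a$. If it equals
$a$, then $L$ is the set of positions of the $s$ largest entries of $b+1_L$. This
set is well defined, because $a_s>a_{s+1}$ or $s=n$. Conversely, subtracting $1$
from the $s$ largest entries of a rearrangement of $a$, all of which are positive,
gives a rearrangement of $a'$. So each monomial in $m(a,w')$ arises from exactly
one pair $(b,L)$, and $z^b$ occurs in $m(a',w)$ precisely when $w'$ sorts to $w$.
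This proves \eqref{e:straight}.

The word $w$ occurs in the sum in \eqref{e:straight}, and it is the
lexicographically smallest word there. Hence, in $C$, the element $m(a,w)$ is a
combination of lower terms and of elements $m(a,w')$ with $w'>w$. If $c'_s>0$, the
same holds for $a'=a-\eta_s$, using $e_{n-s}(y)$ and the $n-s$ smallest entries.

There are finitely many pairs $(a,w)$ in each bidegree. Therefore $C$ is spanned by
those $m(a,w)$ to which no such reduction applies. For these we have $c_n=c'_0=0$,
$c_s+c'_s\le1$ for $0<s<n$, and $\Des(w)=D(a)$. Since the positive entries of $a$
precede the negative ones, these are exactly the elements $b_{w,j}$.
\end{proof}

\subsection{Smoothing the node}

It remains to prove that the $b_{w,j}$ are linearly independent in $C$. Let
$\tau,x_1,\dots,x_n$ be independent variables, put $y_l=\tau/x_l$, and consider
\[
\mathcal P=\F[\tau,x_1,\dots,x_n,y_1,\dots,y_n]^H
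\subseteq\F[\tau,x_1^{\pm1},\dots,x_n^{\pm1}].
\]
We grade $\mathcal P$ by $\deg x_l=\deg y_l=1$ and $\deg\tau=2$. The orbit sums
$m(a,w)$, defined by the same formulas as before, form a basis of $\mathcal P$ over
$\F[\tau]$, and $\mathcal P/\tau\mathcal P=(A^{\otimes n})^H$.

Write $e_s=e_s(x)$ and $e_0=1$. Let $\mathcal S\subseteq\mathcal P$ be the
subalgebra generated by
\begin{equation}\label{e:gens}
\tau,\qquad e_s,\qquad e_s(y)=\tau^se_{n-s}e_n^{-1}\qquad(1\le s\le n),
\end{equation}
and let $\mathcal S_+$ be its ideal of elements of positive degree. Then
$C=\mathcal P/\mathcal S_+\mathcal P$. By Lemma \ref{l:span} and the graded
Nakayama lemma, the $b_{w,j}$ generate $\mathcal P$ as an $\mathcal S$-module.

Let $w$ have descents $s_1<\dots<s_r$, and put $b_w=b_{w,r}$. Since
$\eta_s=\xi_s-\xi_n$, we have
\[
b_{w,j}=\gamma_{w,j}\,b_w,\qquad\text{where}\qquad
\gamma_{w,j}=\tau^{(n-s_{j+1})+\dots+(n-s_r)}\,e_n^{-(r-j)}.
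\]
In particular, the $b_w$ span $\F(\tau,x_1,\dots,x_n)^H$ over the field
$\F(\tau,e_1,\dots,e_n)$. This extension has degree $n!/|H|$, which is the number
of words, so the $b_w$ form a basis of it. Consequently,
\begin{equation}\label{e:dec}
\mathcal P=\bigoplus_wM_w\,b_w,\qquad\text{where}\qquad
M_w=\sum_{j=0}^r\mathcal S\,\gamma_{w,j}.
\end{equation}
Thus it suffices to show, for each $w$, that the $\gamma_{w,j}$ are linearly
independent modulo $\mathcal S_+M_w$.

The elements $\tau,e_1,\dots,e_n$ are algebraically independent. The generators
\eqref{e:gens} and the $\gamma_{w,j}$ are Laurent monomials in them, and the
$\gamma_{w,j}$ are distinct. So we only need to check that no ratio
$\gamma_{w,j}/\gamma_{w,j'}$ with $j\ne j'$ is a product of the generators
\eqref{e:gens}.

Such a ratio does not involve $e_1,\dots,e_{n-1}$, and these never occur with a
negative exponent in \eqref{e:gens}. Hence only $\tau$, $e_n$, and
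$\tau^ne_n^{-1}$ could appear in the product. Any product $\tau^ce_n^{-h}$ of these
three satisfies $c\ge0$ and $c\ge nh$. However, if $j>j'$, the ratio has $c<0$. If
$j<j'$, it has $h=j'-j$ and
\[
c=(n-s_{j+1})+\dots+(n-s_{j'})<nh.
\]
This completes the proof of part \eqref{t:node} and of Theorem \ref{t:main}.

\subsection{Comparison with characteristic zero}

We close with the proof of Corollary \ref{c:main}. Local Weyl modules depend only
on the completed local ring, so Theorem \ref{t:main}\eqref{t:axes} shows that (iii)
implies (ii). Evidently (ii) implies (i).

Assume (i), and let $\mathcal I$ be the kernel of $\mathcal A\to\Z$. The abelian
groups $\mathcal A/\mathcal I^n$ are finitely generated. Hence
\[
\dim A_\C/\m_\C^n\le\dim A_\F/\m_\F^n\le\dim A_\F/J_n\qquad\text{for all}\quad
n\ge1.
\]
By Theorem \ref{t:main}\eqref{t:layer}, the outer terms are the multiplicities of
$n\omega_i-\alpha_i$ on the two sides of \eqref{e:eq}. So both inequalities are
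equalities. The second equality and Theorem \ref{t:main}\eqref{t:nec} show that
$(A_\F,\m_\F)$ is an ordinary $d$-fold point for some $d$.

The first equality shows that $\mathcal A/\mathcal I^n$ has no $p$-torsion, where
$p$ is the characteristic of $\F$. Therefore, for $n\ge1$, the module
\[
E_n=(\mathcal I^n/\mathcal I^{n+1})\otimes\Z_{(p)}
\]
is free of rank $d$, and it specializes to $\m^n/\m^{n+1}$ over both $\F$ and $\C$.
Let $x$ be an element of $E_1$ with indeterminate coordinates. The determinant
$\delta$ of the multiplication $x:E_1\to E_2$ is a polynomial over $\Z_{(p)}$ in
these coordinates. The discriminant of the trace form of the product
\eqref{e:star} is such a polynomial divided by a power of $\delta$. By Lemma
\ref{l:ord}, both polynomials take nonzero values at some point over $\F$. Hence
they also take nonzero values at some point over $\C$.

Choose $x$ in the local ring of $A_\C$ accordingly. Then $\m^2=x\m$ by Nakayama's
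lemma. The maps $x:\m^n/\m^{n+1}\to\m^{n+1}/\m^{n+2}$, $n\ge1$, are surjections
between spaces of dimension $d$, so they are bijective. It follows that $x$ is a
nonzerodivisor. The algebra $S/xS$ is reduced, since its trace form is
nondegenerate. By Lemma \ref{l:ord}, $(A_\C,\m_\C)$ is an ordinary $d$-fold point,
which proves (iii).

Finally, for $d\ge2$, the quotient of $A(d)$ by the nonzerodivisor
$t_1+\dots+t_d$ has a socle of dimension $d-1$. Thus an ordinary $d$-fold point is
Gorenstein only if $d\le2$, and the necessity in the last statement of the
corollary follows from (i)$\Rightarrow$(iii). The sufficiency is the theorem of
\cite{BMM} for $d=1$ and Theorem \ref{t:main}\eqref{t:node} for $d=2$.

\end{document}
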